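\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Act}{\mathit{Act}}
\newcommand{\Sub}{\mathcal{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Rsp}{\mathcal{R}}
\newcommand{\Hd}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[1]{\xrightarrow{#1}}
\newcommand{\mc}{\mathrm{mc}}

\begin{document}

\title{The Complexity of Weak Bisimilarity Distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the complexity of computing the metric analogue of weak bisimulation, introduced by Desharnais, Gupta, Jagadeesan and Panangaden at LICS'02, on finite probabilistic automata.

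We prove that the distance is rational and can be computed exactly in polynomial time. Its definition ranges over polytopes of weak transitions with exponentially many vertices. We replace it with a fixed point equation that can be evaluated by small linear programs, bound the size and the conditioning of its least solution, and apply the recent polynomial-time algorithm for fixed points in the maximum norm. The result still holds when visible actions are discounted.

Discounting silent steps has the opposite effect. For every fixed rational silent discount factor below one, comparing the distance with a threshold is NP-complete. On automata of size $N$ it is even NP-hard to approximate the distance within a factor $2^{N^{1-\varepsilon}}$, although the pairs at distance zero stay the same. Hence, unless $\mathrm{P}=\mathrm{NP}$, a weak bisimilarity distance in this family is tractable exactly when it does not discount silent steps.
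\end{abstract}

\maketitle

\section*{Introduction}

Probabilistic automata~\cite{SL95} describe systems that make both nondeterministic and random choices, such as randomized protocols. An implementation of such a system usually takes many internal steps that its specification does not mention. These steps carry the \emph{silent} action $\tau$, and \emph{weak bisimilarity} is the equivalence that abstracts from them. In Figure~\ref{fig:intro}, the state $s$ silently repeats an experiment until it has chosen between $u$ and $v$, whereas $t$ chooses in one step. For $\varepsilon=0$ the two states are weakly bisimilar.

\begin{figure}[b]
\centering
\begin{tikzpicture}[>=latex,font=\small,
  st/.style={circle,draw,inner sep=1pt,minimum size=6mm},
  dt/.style={circle,fill,inner sep=1.2pt}]
\node[st] (s) at (-4.2,0) {$s$};  \node[dt] (ds) at (-2.5,0) {};
\node[st] (t) at (4.2,0) {$t$};   \node[dt] (dt) at (2.5,0) {};
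\node[st] (u) at (0,1.3) {$u$};   \node[st] (v) at (0,-1.3) {$v$};
\node[st] (z) at (0,0) {$z$};
\draw (s) -- node[above] {$\tau$} (ds);
\draw (t) -- node[above] {$\tau$} (dt);
\draw[->] (ds) to[bend left=50] node[below] {$\frac12$} (s);
\draw[->] (ds) -- node[above left] {$\frac14$} (u);
\draw[->] (ds) -- node[below left] {$\frac14$} (v);
\draw[->] (dt) -- node[above right] {$\frac12+\varepsilon$} (u);
\draw[->] (dt) -- node[below right] {$\frac12-\varepsilon$} (v);
\draw[->] (u) -- node[right] {$a$} (z);
\draw[->] (v) -- node[right] {$b$} (z);
\end{tikzpicture}
\caption{A probabilistic automaton with silent steps, for $\varepsilon\in[0,\frac12]$.}
\label{fig:intro}
\end{figure}

For any $\varepsilon>0$, however small, they are not. To measure how far such states are from being equivalent, Desharnais, Gupta, Jagadeesan and Panangaden~\cite{DGJP02} introduced the \emph{weak bisimilarity distance}, a pseudometric that vanishes exactly on weakly bisimilar pairs. In the example it equals $\varepsilon$. The distance has since been used, for instance, to compare cyber-physical systems and to quantify the impact of attacks on them~\cite{LMT17,LMT18}.

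Much is known about computing its \emph{strong} counterpart~\cite{DGJP04}, which treats every step as observable. On Markov chains, van Breugel, Sharma and Worrell~\cite{BSW08} approximate the undiscounted distance through the theory of the reals. Chen, van Breugel and Worrell~\cite{CBW12} compute it exactly in polynomial time, and Bacci et al.~\cite{BBLM17} do so in practice by improving couplings locally. In the presence of nondeterminism, the problem has been studied in \cite{Fu12,BW14,BBLMTB21,SP26}. The weak \emph{equivalence} is also well understood. It is decidable in polynomial time on labelled concurrent Markov chains~\cite{PLS00}. For probabilistic automata, Hermanns and Turrini~\cite{HT12} improved the exponential procedure of~\cite{CS02} to a polynomial one.

The weak \emph{distance} has been left behind. Approximating it is listed as future work in~\cite{BSW08}, and we know of no published complexity classification for it. The difficulty is visible in the definition. The weak transitions of a state form a polytope that may have exponentially many vertices, and a single application of the defining operator maximizes a convex function over that polytope.

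In this paper we settle the complexity of the problem. We allow two discount factors in $(0,1]$, namely $\lambda$ for visible moves and $\kappa$ for silent ones. The distance of~\cite{DGJP02} is the case $\lambda=\kappa=1$. Our first result is that for $\kappa=1$ the distance can be computed exactly in polynomial time (Theorem~\ref{th:poly}). Our second result is that for every $\kappa<1$ the threshold problem is NP-complete, and that the distance is NP-hard to approximate even within nearly exponential factors (Theorem~\ref{th:np}). This reverses the usual situation, in which a discount makes a distance easier to compute. If silent steps are free, a long weak transition can be played one step at a time without loss. If they are discounted, it pays to resolve all silent choices at once, and finding the best way to do so is as hard as finding a maximum cut.

The algorithm builds on several earlier ideas. The description of weak transitions by flows is due to~\cite{HT12}. A formulation of the distance in which single steps are answered by weak transitions is used by Lanotte, Merro and Tini~\cite{LMT17,LMT18}, who note its equivalence with the original one. We prove the version that we need, which does not presuppose the triangle inequality and shows where $\kappa=1$ enters. Fixing one coupling for each pair of states to obtain a linear system is the technique of~\cite{CBW12,BBLM17}, and rounding by continued fractions appears in~\cite{CBW12}. Finally, we use as a black box OpenAI's polynomial-time algorithm for fixed points in the maximum norm~\cite{Fea26,LXF26}. Some tool of this strength is needed, because the problem is at least as hard as solving simple stochastic games (Proposition~\ref{prop:ssg}).

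\medskip\noindent\textit{Synopsis:}
Section~\ref{sec:prelim} defines weak transitions and the distances. Section~\ref{sec:lp} expresses the best answer to a move as a linear program, and Section~\ref{sec:single} characterizes the distance by single steps. The algorithm is given in Section~\ref{sec:algo}. Section~\ref{sec:np} treats discounted silent steps, and Section~\ref{sec:concl} concludes.

\section{Probabilistic Automata and Weak Bisimilarity Pseudometrics}\label{sec:prelim}

For a finite set $S$, let $\Sub(S)$ be the set of \emph{subdistributions} on $S$, that is, of vectors $\mu\in[0,1]^S$ with mass $|\mu|=\sum_u\mu(u)\le1$. We write $\one_u$ for the point mass at $u$, and $\mu(f)=\sum_{u\in S}\mu(u)f(u)$ for $f\colon S\to\mathbb{R}$. Vectors are ordered componentwise, and $\|\cdot\|$ is the maximum norm. We also regard $\mu$ as a distribution on $S_\bot=S\uplus\{\bot\}$ by setting $\mu(\bot)=1-|\mu|$.

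\begin{defi}[Probabilistic automaton]
A \emph{probabilistic automaton} $\A=(S,\Act,\to)$ consists of a finite set $S$ of states, a finite set $\Act$ of actions that contains $\tau$, and a finite set ${\to}\subseteq S\times\Act\times\Sub(S)$ of transitions. Actions other than $\tau$ are \emph{visible}.
\end{defi}

The labelled concurrent Markov chains of~\cite{PLS00,DGJP02} are a special case. Their nondeterministic states have only transitions to point masses, and their probabilistic states have a single $\tau$-transition. In all complexity statements, probabilities, discount factors and thresholds are rationals written in binary.

\subsection{Weak Transitions}
A weak $a$-transition runs silent steps, then one $a$-step if $a$ is visible, and then silent steps again. It may randomize, it may use unboundedly many steps, and it may give up on a part of its probability mass.

\begin{defi}[Weak transitions]\label{def:weak}
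The sets $W_a(s)\subseteq\Sub(S)$, for $a\in\Act$ and $s\in S$, form the least family of closed convex sets such that
\begin{enumerate}
\item[(W1)] $0\in W_a(s)$ and $\one_s\in W_\tau(s)$;
\item[(W2)] if $s\step{\tau}\rho$ and $\mu_u\in W_a(u)$ for all $u$, then $\sum_u\rho(u)\mu_u\in W_a(s)$;
\item[(W3)] if $s\step{a}\rho$ and $\mu_u\in W_\tau(u)$ for all $u$, then $\sum_u\rho(u)\mu_u\in W_a(s)$.
\end{enumerate}
\end{defi}

In particular, $s\step{a}\rho$ implies $\rho\in W_a(s)$. To prove a property of all weak transitions, it suffices to show that the weak transitions having it form closed convex sets that satisfy (W1)--(W3). We call this \emph{rule induction}.

\begin{lem}\label{lem:compose}
Let $(b,c)$ be $(\tau,a)$ or $(a,\tau)$. If $\theta\in W_b(t)$ and $\nu_v\in W_c(v)$ for all $v\in S$, then $\sum_v\theta(v)\nu_v\in W_a(t)$.
\end{lem}
\begin{proof}
Fix the $\nu_v$ and put $\theta^*=\sum_v\theta(v)\nu_v$. The map $\theta\mapsto\theta^*$ is linear, so the sets $\{\theta\in W_b(t)\mid\theta^*\in W_a(t)\}$ are closed and convex. They contain $0$, and they satisfy (W2) because $W_a$ does. If $(b,c)=(\tau,a)$, they contain $\one_t$ since $\one_t^*=\nu_t$, and rule induction proves this case.

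Now let $(b,c)=(a,\tau)$ with $a$ visible. Only (W3) remains. If $t\step{a}\rho$ and $\mu_u\in W_\tau(u)$, then $\mu_u^*\in W_\tau(u)$ by the first case. Hence $(\sum_u\rho(u)\mu_u)^*=\sum_u\rho(u)\mu_u^*\in W_a(t)$.
\end{proof}

\subsection{The Pseudometrics}
We extend every $d\in[0,1]^{S\times S}$ to $S_\bot$ by $d(\bot,\bot)=0$ and $d(u,\bot)=d(\bot,u)=1$ for $u\in S$. A \emph{coupling} of $\mu,\nu\in\Sub(S)$ is a distribution $\omega$ on $S_\bot\times S_\bot$ with marginals $\mu$ and $\nu$. The \emph{Kantorovich lifting} of $d$ is
\[
\K_d(\mu,\nu)=\min_{\omega}\sum_{u,v\in S_\bot}\omega(u,v)\,d(u,v),
\]
where $\omega$ ranges over the couplings of $\mu$ and $\nu$. If $d$ is a pseudometric, then so is $\K_d$. In that case, by duality, $\K_d(\mu,\nu)$ is the maximum of $|\mu(f)-\nu(f)|$ over the $1$-Lipschitz functions $f\colon S\to[0,1]$. For arbitrary $d$ we use the following facts.
\begin{enumerate}
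\item[(K1)] $\K_d$ is monotone in $d$, and $|\K_d(\mu,\nu)-\K_{d'}(\mu,\nu)|\le\|d-d'\|$.
\item[(K2)] $\K_d$ is continuous and jointly convex in $(\mu,\nu)$.
\item[(K3)] Let $f\colon S_\bot\to\mathbb{R}$ satisfy $f(\bot)=0$, and $f(u)-f(v)\le d(u,v)$ whenever $\mu(u)>0$ and $\nu(v)>0$. Then $\K_d(\mu,\nu)\ge\mu(f)-\nu(f)$. In particular, $\K_d(\mu,\nu)\ge|\mu|-|\nu|$.
\item[(K4)] If $\mu'\le\mu$, then $\K_d(\mu',\nu')\le\K_d(\mu,\nu)$ for some $\nu'\le\nu$.
\end{enumerate}
The first three are standard. For (K4), take an optimal coupling, multiply each nonzero row $u\in S$ by $\mu'(u)/\mu(u)$, and put the mass so removed on $(\bot,\bot)$.

The cost of the best answer of a state $t$ to an $a$-move $\mu$ is
\[
\Rsp^a_d(\mu,t)=\min_{\nu\in W_a(t)}\K_d(\mu,\nu).
\]
The worst such cost between two states is
\[
\Hd^a_d(s,t)=\max\Big\{\max_{\mu\in W_a(s)}\Rsp^a_d(\mu,t),\ \max_{\mu\in W_a(t)}\Rsp^a_d(\mu,s)\Big\}.
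\]
For symmetric $d$, this is the Hausdorff distance between $W_a(s)$ and $W_a(t)$ with respect to $\K_d$.

\begin{defi}[Weak bisimilarity distance]\label{def:dist}
Let $\lambda,\kappa\in(0,1]$. Put $w_\tau=\kappa$, and $w_a=\lambda$ for visible $a$. The \emph{weak bisimilarity distance} $\delta_{\lambda,\kappa}$ is the least fixed point of the operator on $[0,1]^{S\times S}$ given by
\[
\Delta_{\lambda,\kappa}(d)(s,t)=\max_{a\in\Act}\ w_a\,\Hd^a_d(s,t).
\]
\end{defi}

By (K1) the operator is monotone and nonexpansive. Its least fixed point therefore exists, lies below every $d$ with $\Delta_{\lambda,\kappa}(d)\le d$, and is the limit of the iterates of the zero function. On labelled concurrent Markov chains, $\delta_{1,1}$ is the metric of~\cite{DGJP02}. We omit the subscripts when they are clear.

Call a symmetric relation $R$ on $S$ a \emph{weak bisimulation} if, whenever $s\mathrel{R}t$, every $\mu\in W_a(s)$ has a coupling supported on $R\cup\{(\bot,\bot)\}$ with some $\nu\in W_a(t)$.

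\begin{prop}\label{prop:kernel}
For all $\lambda,\kappa\in(0,1]$, the function $\delta_{\lambda,\kappa}$ is a pseudometric. It vanishes on $(s,t)$ if and only if some weak bisimulation relates $s$ and $t$.
\end{prop}
\begin{proof}
Kantorovich liftings, Hausdorff liftings, positive multiples, maxima and limits all preserve pseudometrics, which gives the first claim. The zero set of $\delta$ is a weak bisimulation, because the minima in $\Rsp$ and $\K$ are attained. Conversely, let $R$ be a weak bisimulation, and let $d$ be $0$ on $R$ and $1$ elsewhere. Then $\Delta(d)\le d$, so $\delta\le d$.
\end{proof}

\section{Linear Program Representation}\label{sec:lp}

We now show that $\Rsp^a_d(\mu,t)$ is the value of a linear program of polynomial size. We start with the flow description of~\cite{HT12}, adapted to subdistributions.

Fix an action $a$. The set of \emph{phases} is $I=\{0,1\}$ if $a$ is visible and $I=\{1\}$ if $a=\tau$, and the initial phase is $i_0=\min I$. A \emph{move} is a tuple $(u,i,\rho,j)$ of one of two kinds. Either $u\step{\tau}\rho$ and $i=j\in I$, or $a$ is visible, $u\step{a}\rho$ and $(i,j)=(0,1)$. For a state $t$, the \emph{flow system} has a variable $x_m\ge0$ for each move $m$ and a variable $\nu(v)\ge0$ for each $v\in S$. For each $(v,j)\in S\times I$ it has the constraint
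\begin{equation}\label{eq:flow}
[j=1]\,\nu(v)+\sum_{m=(v,j,\cdot,\cdot)}x_m\ \le\ [(v,j)=(t,i_0)]+\sum_{m=(\cdot,\cdot,\rho,j)}\rho(v)\,x_m .
\end{equation}
Here $[\cdot]$ is $1$ if the condition holds and $0$ otherwise.

\begin{lem}\label{lem:flow}
$W_a(t)$ is the set of vectors $\nu$ that extend to a solution of~\eqref{eq:flow}. In particular, it is a polytope and it is downward closed in $\Sub(S)$.
\end{lem}
\begin{proof}
Both sets are nonempty, closed and convex. It therefore suffices to show that every linear function $\nu\mapsto\nu(f)$ has the same maximum on them. The dual of maximizing $\nu(f)$ subject to~\eqref{eq:flow} is to minimize $g(t,i_0)$ over the functions $g\colon S\times I\to[0,\infty)$ with
\[
g(v,1)\ge f(v)\ \text{ for } v\in S,\qquad g(u,i)\ge\sum_v\rho(v)\,g(v,j)\ \text{ for each move }(u,i,\rho,j).
\]
Let $h(u,1)$ be the maximum of $\mu(f)$ on $W_\tau(u)$. For visible $a$, let $h(u,0)$ be its maximum on $W_a(u)$. By (W1)--(W3), $h$ is dual feasible. If $g$ is any dual feasible function, rule induction shows that $\mu(f)\le g(u,1)$ on $W_\tau(u)$ and, for visible $a$, that $\mu(f)\le g(u,0)$ on $W_a(u)$. So $h\le g$, and the dual optimum is $h(t,i_0)$. Strong duality gives the claim.
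\end{proof}

Consequently, $\Rsp^a_d(\mu,t)$ is the optimal value of
\begin{equation}\label{eq:resp}
\begin{aligned}
\min_{\omega,\nu,x}\ \ &\textstyle\sum_{u,v\in S_\bot}\omega(u,v)\,d(u,v)\\
&\textstyle\sum_{v\in S_\bot}\omega(u,v)=\mu(u)&&\forall u\in S_\bot\\
&\textstyle\sum_{u\in S_\bot}\omega(u,v)=\nu(v)&&\forall v\in S\\
&\omega\ge0,\quad(\nu,x)\text{ solves \eqref{eq:flow}.}
\end{aligned}
\end{equation}
The function $d$ occurs only in the objective.

We say that a set $Z\subseteq W_a(s)$ \emph{generates} $W_a(s)$ if every element of $W_a(s)$ lies below a convex combination of elements of $Z$.

\begin{lem}\label{lem:gen}
If a finite set $Z$ generates $W_a(s)$, then $\Rsp^a_d(\cdot,t)$ attains its maximum over $W_a(s)$ on $Z$.
\end{lem}
\begin{proof}
The function $\Rsp^a_d(\cdot,t)$ is convex, by (K2) and the convexity of $W_a(t)$. It is monotone, by (K4) and the downward closure of $W_a(t)$.
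\end{proof}

The vertices of $W_a(s)$ generate it, but there may be exponentially many of them. So Lemma~\ref{lem:gen} does not yet let us evaluate $\Delta$ efficiently.

\section{Single-Step Characterization of the Pseudometric}\label{sec:single}

When $\kappa=1$ we can avoid evaluating $\Delta$ altogether. It is enough to challenge a state with single transitions, while still letting it answer with weak ones.

\begin{defi}
With the convention $\max\emptyset=0$, let
\[
\Gamma_{\lambda,\kappa}(d)(s,t)=\max\Big\{\max_{s\step{a}\rho}w_a\,\Rsp^a_d(\rho,t),\ \max_{t\step{a}\rho}w_a\,\Rsp^a_d(\rho,s)\Big\}.
\]
\end{defi}

This operator is again monotone and nonexpansive. By~\eqref{eq:resp}, it can be evaluated at a rational $d$ by solving polynomially many linear programs of polynomial size.

\begin{thm}[Single steps suffice]\label{th:single}
For every $\lambda\in(0,1]$, the distance $\delta_{\lambda,1}$ is the least fixed point of $\Gamma_{\lambda,1}$.
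\end{thm}
\begin{proof}
Let $\gamma$ be the least fixed point of $\Gamma$. Transitions are weak transitions, so $\Gamma(\delta)\le\Delta(\delta)=\delta$ and hence $\gamma\le\delta$. For the converse we prove $\Delta(\gamma)\le\gamma$. Since $\gamma=\Gamma(\gamma)$ is symmetric, it suffices to show that
\[
X_a(s)=\{\mu\in W_a(s)\mid w_a\,\Rsp^a_\gamma(\mu,t)\le\gamma(s,t)\text{ for all }t\in S\}
\]
is all of $W_a(s)$. We use rule induction. The sets $X_a(s)$ are closed and convex by (K2). For (W1), answer $0$ with $0$, and answer $\one_s$ with $\one_t$.

We treat (W2) and (W3) together. Let $(b,c)$ be $(\tau,a)$ or $(a,\tau)$. Suppose that $s\step{b}\rho$ and $\mu_u\in X_c(u)$ for all $u\in S$, and put $\mu=\sum_u\rho(u)\mu_u$. Because $w_\tau=1$, we have
\begin{equation}\label{eq:weights}
w_a=w_b\,w_c .
\end{equation}
Fix $t$. Since $\Gamma(\gamma)=\gamma$, there are $\theta\in W_b(t)$ and a coupling $\omega$ of $\rho$ and $\theta$ with
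\[
w_b\sum_{u,v\in S_\bot}\omega(u,v)\,\gamma(u,v)\le\gamma(s,t).
\]
For $u,v\in S$, choose $\nu_{uv}\in W_c(v)$ such that
\begin{equation}\label{eq:ih}
w_c\,\K_\gamma(\mu_u,\nu_{uv})\le\gamma(u,v).
\end{equation}
Put $\mu_\bot=0$, and put $\nu_{uv}=0$ if $u$ or $v$ is $\bot$. Then~\eqref{eq:ih} holds for all $u,v\in S_\bot$. Indeed, both sides vanish at $(\bot,\bot)$, and the right side is $1$ in the other new cases.

Let $\nu=\sum_{u,v}\omega(u,v)\nu_{uv}$. For each $v\in S$ with $\theta(v)>0$, the average $\sum_u\omega(u,v)\nu_{uv}/\theta(v)$ lies in $W_c(v)$. So $\nu\in W_a(t)$ by Lemma~\ref{lem:compose}. We also have $\mu=\sum_{u,v}\omega(u,v)\mu_u$. By (K2), \eqref{eq:weights} and~\eqref{eq:ih},
\[
w_a\,\K_\gamma(\mu,\nu)\le w_b\sum_{u,v}\omega(u,v)\,w_c\,\K_\gamma(\mu_u,\nu_{uv})\le\gamma(s,t).
\]
Thus $\mu\in X_a(s)$, which completes the induction.
\end{proof}

\begin{exa}
Consider Figure~\ref{fig:intro} with $\lambda=\kappa=1$. Let $d$ be $0$ on the diagonal, $\varepsilon$ on $(s,t)$ and $(t,s)$, and $1$ elsewhere. The state $s$ answers the transition of $t$ with $\frac12\one_u+\frac12\one_v$, at cost $\varepsilon$. The state $t$ answers the transition of $s$ by staying put with probability $\frac12$ and moving otherwise, at cost $\frac12d(s,t)+\frac12\varepsilon=\varepsilon$. So $\Gamma(d)\le d$, and $\delta(s,t)\le\varepsilon$. Equality follows from (K3), since $t$ has a weak $a$-transition of mass $\frac12+\varepsilon$ and those of $s$ have mass at most $\frac12$.
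\end{exa}

\begin{rem}
Theorem~\ref{th:single} fails for $\kappa<1$. Let the only transitions be $s\step{\tau}\one_{s'}$ and $s'\step{a}\one_t$. Then $\delta_{\lambda,\kappa}(s,t)=\lambda$, while the least fixed point of $\Gamma_{\lambda,\kappa}$ has the value $\kappa\lambda$ at $(s,t)$.
\end{rem}

\section{Computing the Distance in Polynomial Time}\label{sec:algo}

Two obstacles remain. The operator $\Gamma$ may have many fixed points, and we need the least one. Moreover, we need it exactly. We overcome both by introducing an auxiliary discount that is exponentially close to $1$.

\subsection{Size and Conditioning of the Least Fixed Point}

\begin{defi}
A map $F\colon[0,1]^n\to[0,1]^n$ is a \emph{max--min system of precision $L$} if
\[
F_i(x)=\max_{k\in K_i}\ \min_{(p,c)\in P_{ik}}\ (p\cdot x+c)\qquad(1\le i\le n)
\]
for finite nonempty sets $K_i$ and $P_{ik}$ with the following property. Every $(p,c)\in P_{ik}$ satisfies $p\ge0$, $c\ge0$ and $\sum_jp_j+c\le1$, and its entries are rationals with a common denominator at most $2^L$.
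\end{defi}

The sizes of $K_i$ and $P_{ik}$ are not restricted.

\begin{lem}\label{lem:system}
Both $\Gamma_{\lambda,\kappa}$ and $\Delta_{\lambda,\kappa}$ are max--min systems with $n=|S|^2$. Their precision is bounded by a fixed polynomial in the size of $\A$, $\lambda$ and $\kappa$.
\end{lem}
\begin{proof}
The variables and the objective of~\eqref{eq:resp} are nonnegative, so the minimum is attained at a vertex of the feasible region. This region does not depend on $d$. Its vertices have bit size polynomial in the size of $\A$ and $\mu$ \cite[Chapter~10]{Sch86}. A vertex contributes to $w_a\Rsp^a_d(\mu,t)$ the affine function of $d$ with
\[
p=w_a\,\omega|_{S\times S},\qquad c=w_a\sum_{u\in S}\big(\omega(u,\bot)+\omega(\bot,u)\big).
\]
This proves the claim for $\Gamma$, where an empty maximum is represented by the pair $(0,0)$.

For $\Delta$, Lemma~\ref{lem:gen} lets $\mu$ range over the vertices of $W_a(s)$ and $W_a(t)$. Each of these is the projection of a vertex of a flow system, and so has polynomial bit size.
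\end{proof}

\begin{lem}\label{lem:cond}
Let $F$ be a max--min system of precision $L$ with least fixed point $x^*$, and let $B=2^{n(L+1)}$. For $\beta\in[0,1)$, let $x^\beta$ be the unique fixed point of the contraction $\beta F$. Then every entry of $x^*$ is a rational with denominator at most $B$, and
\[
x^\beta\le x^*,\qquad\|x^*-x^\beta\|\le nB\,(1-\beta).
\]
\end{lem}
\begin{proof}
By monotonicity, $x^\beta$ is nondecreasing in $\beta$ and at most $x^*$. It is continuous on $[0,1)$, since $\|x^\beta-x^{\beta'}\|\le|\beta-\beta'|/(1-\beta)$. Its limit as $\beta\to1$ is a fixed point of $F$ below $x^*$, and so it equals $x^*$.

A \emph{selection} picks one pair from $\bigcup_kP_{ik}$ for each $i$. It gives a substochastic matrix $P$, a vector $c$, and a vector of rational functions
\[
r(\beta)=\sum_{j\ge0}\beta^{j+1}P^jc .
\]
For each $\beta<1$, the selection that attains the maxima and minima in $F(x^\beta)$ satisfies $x^\beta=\beta(Px^\beta+c)$, that is, $x^\beta=r(\beta)$. There are finitely many selections, and two different functions $r$ agree at only finitely many points. By continuity, $[0,1)$ splits into finitely many intervals on each of which $x^\beta$ is given by one selection. It therefore suffices to show, for every selection, that the entries of $r(1)$ have denominator at most $B$ and that $\|r'(\beta)\|\le nB$ on $[0,1)$.

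Let $J$ be the set of indices from which some $i$ with $c_i>0$ is reachable in the graph of $P$. Outside $J$ the function $r$ vanishes, so we restrict $P$ and $c$ to $J$. Every index now reaches a row with sum less than $1$, so $P$ has spectral radius less than $1$. Thus $r(1)=(I-P)^{-1}c$. The entries of $r(1)$ lie in $[0,1]$, because each $c_i$ is at most $1$ minus the $i$th row sum of $P$.

Let $Q$ be the diagonal matrix of the common denominators of the selected pairs. Then $Qc$ is an integer vector, and $Q(I-P)$ is a nonsingular integer matrix whose absolute row sums are at most $2^{L+1}$. By Hadamard's inequality and Cramer's rule, the entries of $r(1)$ have denominator at most $B$. For the same reason, the entries of $(I-P)^{-1}=(Q(I-P))^{-1}Q$ are at most $2^{(n-1)(L+1)}2^L\le B$. Finally,
\[
0\le r'(\beta)\le\sum_{j\ge0}(j+1)P^jc=(I-P)^{-1}r(1),
\]
and the entries of the last vector are at most $nB$.
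\end{proof}

\subsection{The Algorithm}
We use the following result. The underlying algorithm is due to OpenAI, and an exposition is given by Fearnley \cite[Theorem~4.1]{Fea26}. The statement below is \cite[Lemma~4]{LXF26}, rescaled from $[-1,1]^n$ to $[0,1]^n$.

\begin{thm}\label{th:fix}
Let $F\colon[0,1]^n\to[0,1]^n$ be nonexpansive in the maximum norm. Suppose that an oracle evaluates $F$ at dyadic points to any requested precision. Then a dyadic point $x$ with $\|F(x)-x\|\le2^{-q}$ can be found in a number of bit operations polynomial in $n$ and $q$, including the lengths of all queries and answers.
\end{thm}

Given $\A$ and $\lambda$, the algorithm proceeds as follows.
\begin{enumerate}
\item Let $n=|S|^2$, let $L$ be the bound of Lemma~\ref{lem:system} for $\Gamma=\Gamma_{\lambda,1}$, and let $B=2^{n(L+1)}$.
\item Let $\ell$ be the least integer with $2^\ell\ge8nB^3$, and let $\beta=1-2^{-\ell}$.
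\item Use Theorem~\ref{th:fix} to find $d$ with $\|\beta\,\Gamma(d)-d\|\le2^{-\ell}/(8B^2)$. Answer its queries by solving the programs~\eqref{eq:resp}.
\item Round each $d(s,t)$ to the nearest rational with denominator at most $B$.
\end{enumerate}

\begin{thm}\label{th:poly}
Given a probabilistic automaton and $\lambda\in(0,1]$, the distance $\delta_{\lambda,1}$ can be computed exactly in polynomial time. In particular, this holds for the weak bisimilarity distance $\delta_{1,1}$ of~\cite{DGJP02}.
\end{thm}
\begin{proof}
Let $x^\beta$ be the fixed point of $\beta\Gamma$. As $\beta\Gamma$ is a $\beta$-contraction,
\[
\|d-x^\beta\|\le\frac{\|\beta\,\Gamma(d)-d\|}{1-\beta}\le\frac1{8B^2}.
\]
By Theorem~\ref{th:single} and Lemma~\ref{lem:cond}, we have $\|\delta-x^\beta\|\le nB2^{-\ell}\le1/(8B^2)$, and the entries of $\delta$ have denominator at most $B$. Hence $\|d-\delta\|\le1/(4B^2)$. Distinct rationals with denominators at most $B$ differ by at least $1/B^2$, so step~(4) returns $\delta$.

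The numbers $\ell$ and $\log B$ are polynomial in the input size. Step~(3) therefore makes polynomially many queries of polynomial length, and each is answered by linear programming. Step~(4) takes polynomial time by continued fractions \cite[Chapter~6]{Sch86}.
\end{proof}

\begin{rem}[Weak simulation]
If only the moves of $s$ are kept in $\Hd^a_d(s,t)$ and in $\Gamma(d)(s,t)$, one obtains a weak \emph{simulation} distance. Symmetry was used in Theorem~\ref{th:single} only to cover the moves of $t$. Thus Theorems~\ref{th:single} and~\ref{th:poly} hold for this distance as well.
\end{rem}

\subsection{A Lower Bound}
A \emph{simple stochastic game}~\cite{Con92} has two terminal vertices, $\mathit{win}$ and $\mathit{lose}$. Every other vertex $v$ has two successors $v_1,v_2$ and an operation $\mathrm{op}_v$, which is the maximum, the minimum or the average. The value vector $\mathit{val}$ is the least vector $x$ with entries in $[0,1]$ such that $x_{\mathit{win}}=1$ and $x_v\ge\mathrm{op}_v(x_{v_1},x_{v_2})$ for all nonterminal $v$. The following reduction uses Defender's forcing~\cite{JS08}.

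\begin{prop}\label{prop:ssg}
From a simple stochastic game one can construct, in logarithmic space, an automaton with states $v,v'$ for each vertex $v$ such that $\delta_{1,1}(v,v')=\mathit{val}(v)$. Consequently, deciding whether $\delta_{1,1}(s,t)\ge\vartheta$ is P-complete.
\end{prop}
\begin{proof}
We write a transition to a point mass as a transition to a state. An auxiliary state $\langle y,z\rangle$ has the transitions $\langle y,z\rangle\step{b_1}y$ and $\langle y,z\rangle\step{b_2}z$. A dash in place of $y$ or $z$ means that the corresponding transition is absent. The other transitions are the following.
\begin{itemize}
\item $\mathit{win}\step{a}\mathit{win}$. The states $\mathit{win}'$, $\mathit{lose}$ and $\mathit{lose}'$ have no transitions.
\item For a maximum vertex, $v\step{b_i}v_i$ and $v'\step{b_i}v_i'$ for $i=1,2$.
\item For an average vertex, $v\step{a}\frac12\one_{\langle v_1,-\rangle}+\frac12\one_{\langle-,v_2\rangle}$, and likewise for $v'$ with $v_1',v_2'$.
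\item For a minimum vertex, both $v$ and $v'$ have $a$-transitions to $\langle v_1',v_2\rangle$ and to $\langle v_1,v_2'\rangle$. In addition, $v\step{a}\langle v_1,v_2\rangle$.
\end{itemize}
There are no silent transitions, so $W_c(y)$ is generated by $0$ and the $c$-transitions of $y$, for every visible $c$.

Put $x_v=\delta(v,v')$. From $\delta=\Gamma(\delta)$ we get $x_{\mathit{win}}=1$, and $x_v\ge x_{v_i}$ at maximum vertices. We also get that two auxiliary states are at least as far apart as their corresponding components, and that $\delta(\langle y,-\rangle,\langle-,z\rangle)=1$. At an average vertex, each unit of mass at $\langle v_1,-\rangle$ therefore costs at least $x_{v_1}$ in any answer, and each unit at $\langle-,v_2\rangle$ costs at least $x_{v_2}$. At a minimum vertex, any answer to the move to $\langle v_1,v_2\rangle$ costs at least $\min\{x_{v_1},x_{v_2}\}$. So $x$ satisfies the inequalities of the game, and $x\ge\mathit{val}$.

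Conversely, define $d$ on the nonauxiliary states to be $0$ on the diagonal, $\mathit{val}(v)$ on $(v,v')$ and $(v',v)$, and $1$ elsewhere. On two auxiliary states with the same dashes, let $d$ be the maximum over their components. Let $d$ be $1$ on all remaining pairs. Answer each transition by an identical one if there is one, and otherwise by its primed or unprimed counterpart. Answer the move to $\langle v_1,v_2\rangle$ by priming the successor of smaller value. This shows $\Gamma(d)\le d$, so $x\le\mathit{val}$ by Theorem~\ref{th:single}.

The monotone circuit value problem is a special case of these games, which gives P-hardness. Membership in P is Theorem~\ref{th:poly}.
\end{proof}

\section{Discounting Silent Steps}\label{sec:np}

Throughout this section we fix rationals $\lambda\in(0,1]$ and $\kappa\in(0,1)$, and we write $\delta$ for $\delta_{\lambda,\kappa}$.

\subsection{The Upper Bound}

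\begin{lem}\label{lem:inNP}
Deciding whether $\delta(s,t)\ge\vartheta$ is in NP.
\end{lem}
\begin{proof}
Apply Lemmas~\ref{lem:system} and~\ref{lem:cond} to $\Delta$. Let $q$ be the denominator of $\vartheta$, and let $\epsilon=1/(2qB)$. If $\delta(s,t)<\vartheta$, then $\delta(s,t)\le\vartheta-2\epsilon$. Choose a dyadic $\beta<1$ of polynomial size with $nB(1-\beta)\le\epsilon$.

A certificate consists of a rational $d\in[0,1]^{S\times S}$ with $d(s,t)\ge\vartheta-\epsilon$, together with the following data for each pair $(u,v)$: an ordering $(y,z)$ of the pair, an action $a$, and a vector $\mu\in W_a(y)$ such that
\[
d(u,v)\le\beta\,w_a\,\Rsp^a_d(\mu,z).
\]
It can be checked in polynomial time using~\eqref{eq:flow} and~\eqref{eq:resp}.

If a certificate exists, then $d\le\beta\Delta(d)$. Iterating gives $d\le x^\beta\le\delta$, so $\delta(s,t)\ge\vartheta-\epsilon$ and therefore $\delta(s,t)\ge\vartheta$. Conversely, if $\delta(s,t)\ge\vartheta$, take $d=x^\beta$ and take each $\mu$ to be a maximizing vertex. The vector $x^\beta$ has polynomial size, by Lemma~\ref{lem:cond} applied to the system $\beta\Delta$.
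\end{proof}

\subsection{A Gadget for Maximum Cut}
Call a state \emph{stable} if it has no $\tau$-transition. If $y$ and $z$ are stable, then $\Hd^\tau_\delta(y,z)=\delta(y,z)$. Since $\kappa<1$, the fixed point equation becomes
\begin{equation}\label{eq:stable}
\delta(y,z)=\lambda\max_{a\ne\tau}\Hd^a_\delta(y,z)\qquad\text{for stable }y,z.
\end{equation}

Let $G=(V,E)$ be a simple graph with $m\ge1$ edges and no isolated vertices, and let $\mc(G)$ be the size of its maximum cut. Orient the edges arbitrarily. For an endpoint $v$ of an edge $e$, let $\sigma(v,e)=1$ if $v$ is the tail of $e$ and $\sigma(v,e)=-1$ otherwise. Put
\[
\eta=\min\{1-\kappa,\tfrac12\},\qquad h(G)=1-\eta+\eta\,\frac{\mc(G)}{2m},\qquad\pi_v=\frac{\deg v}{2m}.
\]

Suppose we are given an automaton with stable states $p$ and $q$. We add new states $s$ and $t$, states $l_v$ and $r_v$ for $v\in V$, and states $e^{+1}$ and $e^{-1}$ for $e\in E\cup\{0\}$, where $0$ is an extra index. We abbreviate the last ones to $e^+$ and $e^-$. With distinct visible actions $a$ and $b_e$, the new transitions are
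\begin{align*}
s&\step{a}\textstyle\sum_v\pi_v\one_{l_v},&
l_v&\step{\tau}\rho_v^{i}\quad(i=\pm1),&
e^+&\step{b_e}\one_p,\\
t&\step{a}\textstyle\sum_v\pi_v\one_{r_v},&
r_v&\step{\tau}\theta_v,&
e^-&\step{b_e}\one_q,
\end{align*}
where, with $e$ ranging over the edges at $v$,
\[
\rho_v^i=(1-\eta)\one_{0^+}+\frac{\eta}{\deg v}\sum_{e\ni v}\one_{e^{i\sigma(v,e)}},\qquad
\theta_v=(1-\eta)\one_{0^-}+\frac{\eta}{2\deg v}\sum_{e\ni v}(\one_{e^+}+\one_{e^-}).
\]
The old states cannot reach the new ones, so their distances do not change.

The silent choice at $l_v$ puts $v$ on one side of a cut. The two endpoints of an edge $e$ send their mass to the same state $e^\pm$ exactly when $e$ is cut. The mass $1-\eta$ on $0^\pm$ is there to make postponing the choice unprofitable.

\begin{lem}\label{lem:gadget}
If $D=\delta(p,q)\le\eta$, then $\delta(s,t)=\lambda^2h(G)\,D$.
\end{lem}
\begin{proof}
Put $D'=\lambda D$. By~\eqref{eq:stable},
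\begin{equation}\label{eq:final}
\delta(e^+,e^-)=D'\qquad\text{for all }e\in E\cup\{0\}.
\end{equation}
The only visible action that $s$ and $t$ can weakly perform is $a$. By~\eqref{eq:stable}, it therefore suffices to prove $\Hd^a_\delta(s,t)=h(G)D'$. For upper bounds we consider generators only, as Lemma~\ref{lem:gen} allows.

\smallskip\noindent\emph{Step 1: $\delta(l_v,r_v)\le(1-\eta)D'$.}
The set $W_\tau(l_v)$ is generated by $\one_{l_v}$, $\rho_v^{+1}$ and $\rho_v^{-1}$. The set $W_\tau(r_v)$ is generated by $\one_{r_v}$ and $\theta_v$. For each $e\in E\cup\{0\}$, the distributions $\rho_v^i$ and $\theta_v$ give the same mass $m_e$ to $\{e^+,e^-\}$. So $\K_\delta(\rho_v^i,\theta_v)\le D'$ by~\eqref{eq:final}, and
\[
\Hd^\tau_\delta(l_v,r_v)\le\max\{\delta(l_v,r_v),D'\}.
\]
Both $W_{b_e}(l_v)$ and $W_{b_e}(r_v)$ are generated by subdistributions of mass $m_e$ supported on $\{p,q\}$. Since $\eta\le\frac12$, we have $m_e\le1-\eta$. Hence $\Hd^{b_e}_\delta(l_v,r_v)\le(1-\eta)D$. No other action can be performed, so
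\[
\delta(l_v,r_v)\le\max\{\kappa\,\delta(l_v,r_v),\ \kappa D',\ (1-\eta)D'\}.
\]
The claim follows because $\kappa\le1-\eta<1$.

\smallskip\noindent\emph{Step 2: $\Hd^a_\delta(s,t)\le h(G)D'$.}
Put $\rho_v^0=\one_{l_v}$. The set $W_a(s)$ is generated by the distributions
\[
\mu_i=\sum_v\pi_v\,\rho_v^{i_v},\qquad i\in\{-1,0,1\}^V.
\]
Answer $\mu_i$ with $\nu=\sum_v\pi_v\nu_v$, where $\nu_v=\one_{r_v}$ if $i_v=0$ and $\nu_v=\theta_v$ otherwise. If $i_v=0$, transport the mass $\pi_v$ from $l_v$ to $r_v$. If $i_v\neq0$, transport the mass $\pi_v(1-\eta)$ from $0^+$ to $0^-$. By Step~1 and~\eqref{eq:final}, these shipments together cost at most $(1-\eta)D'$.

For an edge $e=\{u,v\}$, the distributions $\mu_i$ and $\nu$ give the same mass to $\{e^+,e^-\}$, and
\[
|\mu_i(e^+)-\nu(e^+)|=\frac{\eta}{4m}\,|i_u\sigma(u,e)+i_v\sigma(v,e)|=\frac{\eta}{4m}\,|i_u-i_v|.
\]
Shipping this difference within each edge gives
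\[
\K_\delta(\mu_i,\nu)\le D'\Big(1-\eta+\frac{\eta}{4m}\sum_{\{u,v\}\in E}|i_u-i_v|\Big).
\]
The sum is convex in $i$, so its maximum over $[-1,1]^V$ is attained on $\{-1,1\}^V$ and equals $2\,\mc(G)$. The right side is thus at most $h(G)D'$.

In the other direction, $W_a(t)$ is generated by the distributions $\sum_v\pi_v\nu_v$ with $\nu_v\in\{\one_{r_v},\theta_v\}$. Answer $\one_{r_v}$ with $\one_{l_v}$, and answer $\theta_v$ with $\frac12(\rho_v^{+1}+\rho_v^{-1})$. Each of these answers costs at most $(1-\eta)D'\le h(G)D'$.

\smallskip\noindent\emph{Step 3: $\Hd^a_\delta(s,t)\ge h(G)D'$.}
Let $i\in\{-1,1\}^V$ describe a maximum cut, and let $\mu=\mu_i$. For each cut edge $e$, one of $e^+$ and $e^-$ has mass $\eta/m$ under $\mu$ and the other has none. Let $U$ consist of $0^+$ and, for each cut edge, the state with mass $\eta/m$. Let $f$ be $D'$ on $U$ and $0$ elsewhere. Then
\[
\mu(f)=D'\Big(1-\eta+\eta\,\frac{\mc(G)}{m}\Big).
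\]
For an edge $e$, the distribution $\sum_v\pi_v\theta_v$ gives mass $\eta/(2m)$ to each of $e^+$ and $e^-$. It gives no mass to $0^+$. Since $f\ge0$ and $f(r_v)=0$, every $\nu\in W_a(t)$ satisfies
\[
\nu(f)\le D'\,\eta\,\frac{\mc(G)}{2m}.
\]

To apply (K3), we must check that $\delta(y,z)\ge D'$ whenever $y\in U$, $z\notin U$ and $\nu(z)>0$. Say $y\in\{e^+,e^-\}$. If $z=\bot$, then $\delta(y,z)=1$. If $z$ is the other state in $\{e^+,e^-\}$, we use~\eqref{eq:final}. Otherwise $z$ is some $r_v$, or a state with an index different from $e$. In both cases the weak $b_e$-transitions of $z$ have mass at most $1-\eta$, while $y$ has one of mass $1$. So $\delta(y,z)\ge\lambda\eta\ge\lambda D=D'$.

Thus $\K_\delta(\mu,\nu)\ge\mu(f)-\nu(f)\ge h(G)D'$ for every $\nu\in W_a(t)$.
\end{proof}

\subsection{Hardness of Computation and Approximation}
The states $s$ and $t$ of the gadget are stable, so the construction can be iterated.

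\begin{thm}\label{th:np}
Fix rationals $\lambda\in(0,1]$ and $\kappa\in(0,1)$.
\begin{enumerate}
\item Deciding whether $\delta_{\lambda,\kappa}(s,t)\ge\vartheta$ is NP-complete.
\item For every $\varepsilon>0$, it is NP-hard to approximate $\delta_{\lambda,\kappa}(s,t)$ within a factor $2^{N^{1-\varepsilon}}$, where $N$ is the size of the automaton.
\end{enumerate}
Both lower bounds hold for acyclic automata in which all transitions have mass $1$.
\end{thm}
\begin{proof}
Membership in NP is Lemma~\ref{lem:inNP}. For the lower bounds we reduce from the NP-complete problem of deciding whether $\mc(G)\ge c$, for a simple graph $G$ and $1\le c\le m$~\cite{GJS76}.

Start with four states $z,z',s_0,t_0$ and the transitions
\[
z'\step{a}\one_z,\qquad s_0\step{a}\eta\one_{z'}+(1-\eta)\one_z,\qquad t_0\step{a}\one_z .
\]
By~\eqref{eq:stable}, $\delta(z,z')=\lambda$ and $\delta(s_0,t_0)=\eta\lambda^2\le\eta$. Obtain $(s_{j+1},t_{j+1})$ by applying the gadget to $(p,q)=(s_j,t_j)$. Since $\lambda^2h(G)\le1$, Lemma~\ref{lem:gadget} applies at every level, and
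\[
\delta(s_k,t_k)=\eta\lambda^2\big(\lambda^2h(G)\big)^k .
\]
The number $h(G)$ is strictly increasing in $\mc(G)$, so $k=1$ proves~(1).

For~(2), the values of $h(G)$ in the cases $\mc(G)\ge c$ and $\mc(G)\le c-1$ differ by a factor of at least $1+\eta/(2m)$. The distances in the two cases therefore differ by a factor of at least
\[
\big(1+\eta/(2m)\big)^k=2^{\Omega(k/m)}.
\]
The automaton has size $N=O(km\log(km))$. Take $k=m^C$, where the integer $C\ge2$ satisfies $(C+1)(1-\varepsilon)<C-1$. For large $m$, the gap then exceeds the square of $2^{N^{1-\varepsilon}}$, so an approximation within that factor decides whether $\mc(G)\ge c$.
\end{proof}

\begin{rem}
By Proposition~\ref{prop:kernel}, the pairs at distance zero do not depend on $\kappa$, so they can be found in polynomial time by Theorem~\ref{th:poly}. For $\kappa<1$ it is thus easy to tell whether a distance is positive, but NP-hard to estimate even its order of magnitude.
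\end{rem}

\section{Conclusions and Future Work}\label{sec:concl}

We have shown that the weak bisimilarity distance of Desharnais et al.\ can be computed exactly in polynomial time, on labelled concurrent Markov chains and more generally on probabilistic automata. This remains true under any rational discount on visible actions. Any fixed rational discount on silent moves makes the threshold problem NP-complete and, unless $\mathrm{P}=\mathrm{NP}$, rules out efficient multiplicative approximation. If a discounted weak distance is to be computed, the discount should therefore be placed on visible actions only.

Our algorithm is of theoretical interest and we have not implemented it. The operator $\Gamma$ and the programs~\eqref{eq:resp} also lend themselves to policy iteration in the style of~\cite{BBLMTB21}, and it would be useful to evaluate that approach on protocol models. On the side of lower bounds, our gadget uses one visible action for each edge of the graph. We leave open whether Theorem~\ref{th:np} holds over a fixed set of actions, or for automata without nondeterminism.

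\end{document}
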